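# A short proof of global exact controllability for the Boussinesq system with Navier and Robin boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Chaves-Silva, Fernández-Cara, Le Balc'h, Machado and Souza on small-time global exact controllability to trajectories of the Boussinesq system in dimensions two and three. A flow that retraces its own path leaves a boundary layer of zero mean, so the layer needs no control. A Carleman weight with zero normal derivative produces no boundary terms, so observability follows from a short scalar computation. No controllability result, Carleman estimate or boundary layer theorem is quoted.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a smooth bounded domain. Let $\Gamma_c$ be an open subset of $\Gamma=\partial\Omega$ that meets every component of $\Gamma$. We consider
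$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=\theta e_n,\qquad \partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0,\qquad \operatorname{div}u=0 \tag{1}$$
in $(0,T)\times\Omega$. On $\Gamma\setminus\Gamma_c$ we impose
$$u\cdot\nu=0,\qquad [D(u)\nu+Mu]_{\tan}=0,\qquad \partial_\nu\theta+m\theta=0. \tag{2}$$
Here $D(u)$ is the symmetric gradient, $M(t,x)$ is smooth and symmetric, and $m(t,x)$ is smooth.

As in [1, Definition 2.1], trajectories are defined through a smooth bounded domain $\mathcal O\supset\Omega$ with $\Gamma_c\subset\mathcal O$ and $\Gamma\setminus\Gamma_c\subset\partial\mathcal O$. The coefficients $M,m$ are extended to $\partial\mathcal O$. Put $\omega=\overline{\mathcal O}\setminus\overline\Omega$. Then
$$\omega\text{ meets every component of }\partial\mathcal O. \tag{3}$$
Indeed, a component contained in $\overline\Omega$ would be a component of $\Gamma$ disjoint from $\Gamma_c$.

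Write $Y=(u,\theta)$ and identify $v\in\mathbb R^n$ with $(v,0)\in\mathbb R^{n+1}$. The expressions $Y\cdot\nabla$, $\operatorname{div}Y$ and $Y\cdot\nu$ involve only $u$. We call $Y$ *tangent* if $Y\cdot\nu=0$ on $\partial\mathcal O$. With $JY=(\theta e_n,0)$, the extended system is
$$\partial_tY-\Delta Y+Y\cdot\nabla Y+\nabla p=JY+f,\quad \operatorname{div}Y=\sigma\ \text{ in }\mathcal O,\qquad \text{(2) on }\partial\mathcal O. \tag{4}$$

A control $(f,\sigma)$ is *admissible* if it is supported in $\omega$, $f\in H^1(0,T;L^2)\cap C([0,T];H^1)$, and $\sigma$ is smooth with zero spatial mean. A *controlled trajectory* is the restriction to $\Omega$ of a Leray solution of (4) with an admissible control.

**Theorem 1.** *Let $T>0$ and let $\bar Y$ be a Leray solution of (4) on $[0,T]$ with admissible control $(\bar f,\bar\sigma)$. Let $Y_*\in L^2(\mathcal O)^{n+1}$ be tangent, with divergence smooth and supported in $\omega$. Then there are an admissible control $(f,\sigma)$ and a Leray solution $Y$ with $Y(0)=Y_*$ and $Y(T)=\bar Y(T)$. Moreover, $f-\bar f$ is $C^\infty$.*

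An extension $Y_*$ of the initial datum is part of the definition of a controlled trajectory. Restriction to $\Omega$ therefore gives [1, Theorem 1.1]. We do not use the assertion in [1, Proposition 2.1] that such an extension always exists. Section 6 explains why it can fail, and treats those data too.

### Previous work

Coron [2] proved a weak form of global approximate controllability for the planar Navier–Stokes equations with Navier conditions. Guerrero [3] proved local exact controllability. Coron, Marbach and Sueur [4] proved global exact controllability, and [1] extended their result to (1).

The proof in [1] combines the following:

- the Euler flows of Coron [5] and Glass [6];
- the boundary layer expansion of Iftimie and Sueur [7], with several correctors;
- an additional control that cancels several moments of the layer [4, 8];
- a regularization into $H^3$;
- an eight-step Carleman argument built on [3] and [9], followed by Kakutani's theorem.

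I know of no simpler earlier proof. Related later works [10, 11, 12] follow the same approach for the global step.

### What is new

The contribution is the proof, which differs in three ways.

1. **The layer is not controlled.** We take the flushing flow odd in time. In Lagrangian variables the layer is then an explicit heat potential whose source has zero mean, in any geometry. This one cancellation suffices, and the Leray projection is the only corrector.
2. **The Carleman estimate has no boundary terms.** Hypothesis (3), needed anyway for flushing, provides a weight with zero normal derivative. One scalar identity then handles velocity, temperature and pressure. The local pressure term need not be eliminated, because it is dual to the control $\sigma$.
3. **The local result is a direct iteration in $H^1$.** It needs no $H^3$ theory or set-valued fixed point, and it gives smooth controls.

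Several ideas are borrowed. The return method is Coron's, and Lemma 4 is essentially due to Coron and Glass. The layer equation is that of [7]. The use of vanishing moments comes from [4, 8]; in a rectangle, [13] obtains them from the time profile of the base flow. The Carleman computation follows Fursikov and Imanuvilov [14], and weights with zero normal derivative are familiar from Neumann problems for waves. Lemma 7(c) is a Neumann analogue of [9]. A divergence control is used for the local problem in [15]. The iteration is in the spirit of Lebeau–Robbiano and Liu–Takahashi–Tucsnak; see [16].

## 2. Preliminaries

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\mathcal O)$, and $\|\cdot\|_k$ for the $H^k$ norm. Let $H$ be the space of tangent divergence-free states in $L^2$, let $\mathbb P$ be the orthogonal projection onto $H$, and let $V=H\cap H^1$. On a time interval $I$, put
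$$X(I)=H^1(I;L^2)\cap L^2(I;H^2)\cap C(\bar I;H^1),$$
with the sum of the three norms.

Fix a ball $B_0\Subset\omega\cap\mathcal O$ and $\chi_0\in C_c^\infty(B_0)$ of integral one. Define
$$G\sigma=\nabla q,\qquad \Delta q=\sigma-\chi_0\textstyle\int\sigma,\qquad \partial_\nu q=0.$$
Then $G:H^k\to H^{k+1}$ is bounded, and $Z=\mathbb PZ+G\operatorname{div}Z$ for tangent $Z$.

Let $d\in C^\infty(\overline{\mathcal O})$ be positive in $\mathcal O$ and equal to the distance to $\partial\mathcal O$ near $\partial\mathcal O$. Extend $\nu$ as $-\nabla d$, and put $S=\nabla\nu$, a symmetric matrix. For tangent velocities $u,v$, differentiating $u\cdot\nu=0$ gives
$$\nu\cdot(v\cdot\nabla u)=-Sv\cdot u\quad\text{on }\partial\mathcal O. \tag{5}$$
So (2) reads $Y\cdot\nu=0$, $[\partial_\nu Y+KY]_{\tan}=0$, where $K=\operatorname{diag}(2M-S,m)$ and $[Z]_{\tan}=Z-(Z\cdot\nu)\nu$. Extend $K$ smoothly inside $\mathcal O$, keeping it symmetric and block diagonal. Set
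$$a_t(Y,\Psi)=(\nabla Y,\nabla\Psi)+\int_{\partial\mathcal O}KY\cdot\Psi,\qquad \mathcal N_t(Y,\Psi)=a_t(Y,\Psi)+(Y\cdot\nabla Y-JY,\Psi).$$

The Sobolev and trace inequalities give
$$\|\Psi\|_{L^2(\partial\mathcal O)}\le C\|\Psi\|^{1/2}\|\Psi\|_1^{1/2},\qquad |(Y\cdot\nabla Z,\Psi)|\le C\|Y\|_1\|Z\|_1\|\Psi\|^{1/2}\|\Psi\|_1^{1/2}, \tag{6}$$
$$\|Y\cdot\nabla Z\|\le C\|Y\|_1\|Z\|_1^{1/2}\|Z\|_2^{1/2},\qquad \|Y\cdot\nabla Z\|_{L^2(I;L^2)}\le C|I|^{1/4}\|Y\|_X\|Z\|_X. \tag{7}$$
In particular, $a_t(Y,Y)\ge\frac12\|Y\|_1^2-C\|Y\|^2$.

A *Leray solution* starting at time $t_0$ is a field $Y=y+G\sigma$, with $y\in C_w(H)\cap L^2(V)$, such that
$$\tfrac d{dt}(y,\Psi)+\mathcal N_t(Y,\Psi)=(f,\Psi)\qquad(\Psi\in V).$$
It must also satisfy the strong energy inequality
$$\tfrac12\|y(t)\|^2+\int_{t'}^t\mathcal N(Y,y)\le\tfrac12\|y(t')\|^2+\int_{t'}^t(f,y)$$
for $t'=t_0$, for almost every $t'>t_0$, and for all $t\ge t'$. The integral makes sense because $(Y\cdot\nabla y,y)=-\frac12(\sigma y,y)$. In [1] the strong energy inequality is displayed only for $t'=0$. We give the term its usual meaning, which [1, §5] also needs to find an interval of regularity of the target.

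Besides textbook analysis, we use three standard facts about the uncontrolled equations.

**(F1)** For every admissible control and every datum in $H+G\sigma(t_0)$, the Galerkin method gives a Leray solution. Leray solutions can be concatenated, and solutions in $X$ are Leray solutions.

**(F2)** Suppose that $Z\in H^1$ is tangent and $a_t(Z,\Psi)=(F,\Psi)$ for all $\Psi\in V$. Then $\|Z\|_2\le C(\|F\|+\|Z\|_1+\|\operatorname{div}Z\|_1)$. This is $H^2$ regularity for the Neumann problem and for the Stokes problem with slip conditions [17].

**(F3)** Let $B(t):H^1\to L^2$ be measurable and uniformly bounded. Let $f\in L^2L^2$, let $\sigma$ be smooth of mean zero, and let $Z_0\in V+G\sigma(t_0)$. Then the problem
$$(\partial_tZ+BZ-f,\Psi)+a_t(Z,\Psi)=0\quad(\Psi\in V),\qquad Z-G\sigma\in V,\qquad Z(t_0)=Z_0$$
has a unique solution in $X$. Uniformly over subintervals of $[0,T]$,
$$\|Z\|_X\le C(\|Z_0\|_1+\|f\|_{L^2L^2}+\|\sigma\|_{C^1}).$$
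If $f=0$ and $\sigma=0$, then also $\|Z(t)\|+(t-t_0)^{1/2}\|Z(t)\|_1\le C\|Z_0\|$.

To obtain (F3), test the Galerkin system with $\mathbb PZ$ and $\partial_t\mathbb PZ$, use the symmetry of $a_t$, and apply (F2). For the last bound, restart at a time in $(t_0,t)$ where $\|Z\|_1^2$ is at most its average.

**Lemma 2 (relative energy).** *Let $Y$ be a Leray solution with control $(f,\sigma)$. Let $Z\in X$ be tangent with $\operatorname{div}Z=\sigma$. Put $R=Y-Z$, and define the residual $\mathcal E(\Psi)=(\partial_tZ-f,\Psi)+\mathcal N_t(Z,\Psi)$ for $\Psi\in V$. Then*
$$\|R(t)\|^2+\int_{t_0}^t\|R\|_1^2\le\|R(t_0)\|^2+\int_{t_0}^t\Big(C(1+\|\sigma\|_{L^\infty})\|R\|^2+2|(R\cdot\nabla Z,R)|+2|\mathcal E(R)|\Big). \tag{8}$$
*Consequently, with $C$ now depending on $\|Z\|_{L^\infty H^1}$ and $\sup|\sigma|$,*
$$\|R\|_{L^\infty L^2}+\|R\|_{L^2H^1}\le C(\|R(t_0)\|+\|\mathcal E\|_{L^2V'}). \tag{9}$$

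*Proof.* Expand $\|y-\mathbb PZ\|^2$. Use the energy inequality for $\|y\|^2$, and the equation tested with $\mathbb PZ$ for the cross term. This gives
$$\tfrac12\|R(t)\|^2-\tfrac12\|R(t_0)\|^2\le-\int_{t_0}^t\big(\mathcal N(Y,R)-\mathcal N(Z,R)+\mathcal E(R)\big).$$
Moreover,
$$\mathcal N(Y,R)-\mathcal N(Z,R)=a(R,R)-\tfrac12(\sigma R,R)+(R\cdot\nabla Z-JR,R).$$
This proves (8). Then (6), Young's inequality and Gronwall's lemma give (9). ∎

**Lemma 3.** *There is an interval $I=[t_1,t_2]\subset(0,T)$ on which $\bar Y\in L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$. In particular, $\bar Y\in C^{1/2}(I;H^1)$.*

*Proof.* Choose $s>0$ such that $\bar Y(s)\in H^1$ and the energy inequality holds from $s$. By (F3), (7) and contraction, there is a solution in $X(s,s+3h)$ with the same datum and control, for some $h>0$. By (9) it equals $\bar Y$.

For $0<e<h$, the field $Z(t)=\mathbb P\bar Y(t+e)+G\bar\sigma(t)$ has residual $O(e)$ in $L^2V'$, because $\bar f\in H^1L^2$ and $K,\bar\sigma$ are smooth. Apply (9) from $t'\in(s,s+h)$ and average over $t'$. Since $\partial_t\bar Y\in L^2L^2$, we obtain $\|\bar Y(t+e)-\bar Y(t)\|\le Ce$ on $I=[s+h,s+2h]$.

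Finally, (F2) and (7) give $\|\bar Y\|_2\le C(1+\|\bar Y\|_2^{1/2})$ almost everywhere on $I$. ∎

## 3. Global approximate controllability

### 3.1. A flow that retraces its path

**Lemma 4.** *There is a smooth tangent gradient field $U(s,x)$, compactly supported in $0<s<1$, such that:*

- *$\operatorname{div}U$ is supported in $B_0$;*
- *$U(1-s)=-U(s)$;*
- *for the flow $\Phi_s$ of $U$, every path $s\mapsto\Phi_s(a)$, $a\in\overline{\mathcal O}$, meets $\omega$.*

*Proof.* Let $\mathcal F=G(C_c^\infty(B_0))$. Let $\Sigma$ be either $\mathcal O$ or a component of $\partial\mathcal O$. We claim that the values of $\mathcal F$ at any $x\in\Sigma$ span $T_x\Sigma$.

Suppose $\xi\in T_x\Sigma$ is orthogonal to them. Since $W^{2,4}\subset C^1$, the functional $\sigma\mapsto\xi\cdot G\sigma(x)$ is continuous on $L^4$. It is therefore represented by some $\Lambda\in L^{4/3}$, which vanishes on $B_0$. For smooth $q$ with $\partial_\nu q=0$,
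$$\int\Lambda\,\Delta q=\xi\cdot\nabla q(x).$$
Hence $\Lambda$ is harmonic on the connected set $\mathcal O\setminus\{x\}$, and so $\Lambda=0$. The same identity now gives $\xi=0$, proving the claim.

By the inverse function theorem, the group generated by the flows of $\mathcal F$ has open orbits in $\Sigma$. Since $\Sigma$ is connected, it is a single orbit. By (3), every point can thus be carried into $\omega$ by a field $\sum_jb_j(s)F_j$, where $F_j\in\mathcal F$ and the $b_j$ are smooth bumps with disjoint supports. The same field works for nearby points. Following it by its time reverse returns every point to its starting position.

By compactness, finitely many of these loops suffice. Concatenate them, follow the result by its own time reverse, and rescale time. ∎

Both $\Phi_s$ and $\Phi_{1-s}$ solve the same ODE, and they agree at $s=1/2$. Hence $\Phi_{1-s}=\Phi_s$, and $\Phi_s=\mathrm{id}$ for $s\ge1$. Define
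$$A(s,\cdot)=\Phi_s^{-1},\qquad D_s=\partial_s+U\cdot\nabla,\qquad LW=D_sW+W\cdot\nabla U.$$
Since $U$ is a gradient,
$$L\nabla q=\nabla D_sq,\qquad L(cW)=(D_sc)W+cLW,\qquad D_sA=0. \tag{10}$$
Thus the frame $E_i=\nabla A_i$ for $i\le n$, completed by $E_{n+1}=(0,1)$, satisfies $LE_i=0$. It is even about $s=1/2$. It equals the canonical basis at $s=0$ and for $s\ge1$.

### 3.2. The interior profile

By Lemma 4 and compactness, there is a smooth $\chi\ge0$, compactly supported in $(0,1)\times\omega$, for which the denominator below never vanishes. Given smooth states $Y^0,Y^1$, put
$$k(s,a)=\frac{\int_0^s\chi(r,\Phi_ra)\,dr}{\int_0^1\chi(r,\Phi_ra)\,dr},\qquad \Xi=\sum_{i=1}^{n+1}\big[(1-k)Y_i^0+kY_i^1\big](s,A)\,E_i.$$
Then $\Xi(0)=Y^0$ and $\Xi(s)=Y^1$ for $s\ge1$. By (10), $L\Xi$ is supported in $\operatorname{supp}\chi$.

### 3.3. The boundary layer

Fix a starting time $t_0$. The failure of $U$ to satisfy the friction condition is the tangential part of
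$$g=\nu\cdot\nabla U+K(t_0,\cdot)U=\sum_{i\le n}g_iE_i.$$
The coefficients $g_i$ are odd about $s=1/2$.

Put $\varphi=d\circ A$ and $\gamma=|\nabla\varphi|^2$. Both are even about $s=1/2$. Also $D_s\varphi=0$, $\varphi$ is comparable to $d$, and $\nabla\varphi=-\gamma^{1/2}\nu$ on $\partial\mathcal O$.

Choose a cutoff $\chi_1(a)$ equal to one near $\partial\mathcal O$ and supported in a collar where $|\nabla d|=1$. The construction below concerns labels $a$ in this collar, along whose paths $\gamma\ge c>0$. Define a clock $\vartheta$ and sources $h_i$ by
$$\vartheta(s,a)=\int_0^s\gamma(r,\Phi_ra)\,dr,\qquad h_i(\vartheta(s,a),a)=\chi_1(a)\,(g_i\gamma^{-1/2})(s,\Phi_sa).$$
Each $h_i$ is smooth and compactly supported in $\vartheta>0$. The key cancellation is
$$\int_0^\infty h_i(\vartheta,a)\,d\vartheta=\chi_1(a)\int_0^1(g_i\gamma^{1/2})(s,\Phi_sa)\,ds=0, \tag{11}$$
which holds because the last integrand is odd about $1/2$.

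For $z\ge0$, consider the heat potential
$$v_i(\vartheta,a,z)=-\int_0^\vartheta h_i(\vartheta-r,a)\,\frac{e^{-z^2/4r}}{\sqrt{\pi r}}\,dr.$$
It is smooth and solves $\partial_\vartheta v_i=\partial_z^2v_i$ with $\partial_zv_i|_{z=0}=h_i$. For $j\in\{0,1\}$,
$$|\partial_{\vartheta,a}^\alpha\partial_z^jv_i|\le C_\alpha(1+\vartheta)^{-(3+j)/2}e^{-cz^2/(1+\vartheta)}. \tag{12}$$
To see this, note that derivatives in $(\vartheta,a)$ fall on $h_i$ and preserve (11). For bounded $\vartheta$, use $\int_0^\vartheta(r^{-1/2}+zr^{-3/2})e^{-z^2/8r}dr\le C$. For large $\vartheta$, (11) says that $h_i$ has a compactly supported primitive, and one integration by parts gains a factor $\vartheta^{-1}$.

Let $E_i'=E_i-c_i\nabla\varphi$ be the orthogonal projection of $E_i$ onto $(\nabla\varphi)^\perp$. Set
$$\rho(s,x,z)=\sum_{i\le n}v_i(\vartheta(s,A),A,z)\,E_i',$$
extended by zero for labels outside the collar. It vanishes at $s=0$. By (10), $LE_i'=-(D_sc_i)\nabla\varphi$. Therefore
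$$\rho\cdot\nabla\varphi=0,\qquad L\rho-\gamma\partial_z^2\rho=b\nabla\varphi,\qquad \gamma^{1/2}\partial_z\rho|_{z=0}=[g]_{\tan}\ \text{ on }\partial\mathcal O, \tag{13}$$
where $b=-\sum v_iD_sc_i$ vanishes for $s\ge1$.

Translate time so that $t_0=0$. For $0<\varepsilon<1$, write
$$\{F\}(t,x)=F\big(t/\varepsilon,\,x,\,\varphi(t/\varepsilon,x)/\sqrt\varepsilon\big),\qquad \beta(t)=(1+t/\varepsilon)^{-5/4}.$$
Note that $\beta\le1$ and $\int_0^\infty\beta=4\varepsilon$.

Let $F$ be one of $\partial_x^\alpha\rho$, $\partial_x^\alpha\partial_z\rho$ (with $|\alpha|\le2$), $z\partial_z\rho$, or $\nabla_x\int_z^\infty b$. For $s\ge1$, the quantities $A$, $E_i'$ and $\vartheta-s$ are independent of $s$. So (12) gives $|F|\le C(1+s)^{-3/2}e^{-cz^2/(1+s)}$. Integrating the Gaussian across the layer yields
$$\|\{F\}\|_{L^\infty}\le C\beta,\qquad \|\{F\}\|\le C\varepsilon^{1/4}\beta. \tag{14}$$

### 3.4. The error estimate

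**Proposition 5.** *Let $t_0<T$, let $Y^-,Y^+\in H+G\bar\sigma(t_0)$, and let $\delta>0$. For every small $\varepsilon$, there is a smooth perturbation of $(\bar f,\bar\sigma)$, compactly supported in $(t_0,t_0+\varepsilon)\times\omega$, such that every corresponding Leray solution with $Y(t_0)=Y^-$ satisfies*
$$\|Y(t_0+\sqrt\varepsilon)-Y^+\|\le\delta.$$

*Proof.* Take $t_0=0$. Choose smooth $Y^0,Y^1$ within $\delta'$ of $Y^-,Y^+$ in $L^2$. All constants are independent of $\varepsilon$. Those denoted $C_0$ are also independent of $Y^0,Y^1$. Define
$$U^\varepsilon=\varepsilon^{-1}U(t/\varepsilon),\qquad \rho^\varepsilon=\varepsilon^{-1/2}\{\rho\},\qquad Q=\mathbb P\Xi(t/\varepsilon)+G\bar\sigma-G\operatorname{div}\rho^\varepsilon,$$
$$W=\rho^\varepsilon+Q,\qquad Z=U^\varepsilon+W,\qquad f=\bar f+\varepsilon^{-1}(L\Xi)(t/\varepsilon),\qquad \sigma=\bar\sigma+\operatorname{div}U^\varepsilon.$$
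Then $Z$ is smooth and tangent, with $\operatorname{div}Z=\sigma$. By (13), $\operatorname{div}\rho^\varepsilon=\varepsilon^{-1/2}\{\operatorname{div}_x\rho\}$, so
$$\|Q\|_1\le C+C_0\varepsilon^{-1/4}\beta. \tag{15}$$
For tangent $R\in H^1$ we have $R\cdot\nabla\varphi\in H_0^1$. Hardy's inequality therefore gives
$$\|R\cdot\nabla\rho^\varepsilon\|=\varepsilon^{-1/2}\Big\|R\cdot\{\nabla_x\rho\}+\frac{R\cdot\nabla\varphi}{\varphi}\{z\partial_z\rho\}\Big\|\le C_0\varepsilon^{-1/2}\beta\|R\|_1. \tag{16}$$

The fields $\partial_tU^\varepsilon$, $U^\varepsilon\cdot\nabla U^\varepsilon$, $\Delta U^\varepsilon$ and $Q-\Xi(t/\varepsilon)$ are gradients, and $L$ preserves gradients. Since $D_s\varphi=0$, the residual of $Z$ is
$$\begin{aligned}\mathcal E(\Psi)={}&(\varepsilon^{-3/2}\{L\rho\}-\Delta\rho^\varepsilon,\Psi)+\int_{\partial\mathcal O}(\partial_\nu+K)(U^\varepsilon+\rho^\varepsilon)\cdot\Psi\\&+(W\cdot\nabla W,\Psi)+a_t(Q,\Psi)-(JW+\bar f,\Psi).\end{aligned}$$
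We claim that
$$|\mathcal E(\Psi)|\le C\varepsilon^{-3/4}\beta\|\Psi\|+C(1+\varepsilon^{-1/4}\beta)\|\Psi\|_1\qquad(\Psi\in V). \tag{17}$$
The right side dominates $(1+\varepsilon^{-1/2}\beta)\|\Psi\|^{1/2}\|\Psi\|_1^{1/2}$. We check the terms in order.

*Linear layer term.* By (13) and (14), the field in the first term is $\varepsilon^{-3/2}\{b\}\nabla\varphi+O_{L^2}(\varepsilon^{-3/4}\beta)$. Adding the gradient $\varepsilon^{-1}\nabla\{\int_z^\infty b\}$ replaces its leading part by $\varepsilon^{-1}\{\nabla_x\int_z^\infty b\}$. This is also $O_{L^2}(\varepsilon^{-3/4}\beta)$.

*Boundary term.* The tangential terms of order $\varepsilon^{-1}$ cancel by (13). What remains is
$$(K(t)-K(0))U^\varepsilon+\varepsilon^{-1/2}\big(\{\nu\cdot\nabla_x\rho\}+K\{\rho\}\big)=O(1+\varepsilon^{-1/2}\beta).$$
Apply the trace inequality in (6).

*Quadratic term.* We have $\rho^\varepsilon\cdot\nabla\rho^\varepsilon=\varepsilon^{-1}\{\rho\cdot\nabla_x\rho\}$. By (14)–(16), this field, $Q\cdot\nabla\rho^\varepsilon$ and $\rho^\varepsilon\cdot\nabla Q$ are all $O_{L^2}(\varepsilon^{-3/4}\beta)$. For $Q\cdot\nabla Q$, use (6) and $\|Q\|_1^2\le C(1+\varepsilon^{-1/2}\beta)$.

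*Remaining terms.* Use (15) and $\|JW+\bar f\|\le C$. This proves (17).

Now apply (8) to $R=Y-Z$. We have $\|\sigma\|_{L^\infty}+\|\nabla U^\varepsilon\|_{L^\infty}\le C+C_0\beta/\varepsilon$. By (6), (15), (16) and Young's inequality,
$$2|(R\cdot\nabla Z,R)|\le\tfrac12\|R\|_1^2+(C+C_0\beta/\varepsilon)\|R\|^2.$$
By (17),
$$2|\mathcal E(R)|\le\tfrac12\|R\|_1^2+(\beta/\varepsilon)\|R\|^2+C(1+\varepsilon^{-1/2}\beta).$$
Since $\int_0^\infty\beta=4\varepsilon$, Gronwall's lemma gives
$$\|R(\sqrt\varepsilon)\|^2\le e^{C_0+C\sqrt\varepsilon}\,(\delta'^2+C\sqrt\varepsilon).$$
At $t=\sqrt\varepsilon$ we have $Z=\mathbb P(Y^1+\rho^\varepsilon)+G\bar\sigma$ and $\|\rho^\varepsilon\|\le C\varepsilon^{3/8}$. Choose first $\delta'$ and then $\varepsilon$ small. ∎

## 4. Observability

We work on the interval $I$ of Lemma 3. Constants are uniform over its subintervals.

### 4.1. The adjoint system

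The linearization of $\mathcal N_t$ at $\bar Y$ is
$$\ell_t(Z,\Psi)=a_t(Z,\Psi)+(\bar Y\cdot\nabla Z+Z\cdot\nabla\bar Y-JZ,\Psi)=a_t(Z,\Psi)+(Z,B^*\Psi).$$
The second form follows by integration by parts, and
$$|B^*\Psi|\le C\langle\Psi\rangle,\qquad \langle\Psi\rangle:=|\nabla\Psi|+(1+|\nabla\bar Y|)|\Psi|.$$
Since $\nabla\bar Y\in L^\infty L^3$, we have $\|\langle\Psi\rangle\|\le C\|\Psi\|_1$. Thus (F3) applies to the linearized equation and, backward in time, to its adjoint.

An *adjoint solution* is a $V$-valued $\Psi\in X$ with $(Z,\partial_t\Psi)=\ell_t(Z,\Psi)$ for all $Z\in V$. Define its pressure $p(t)\in L^2$ by
$$(p,\sigma)=\ell_t(G\sigma,\Psi)\qquad(\sigma\in L^2). \tag{18}$$
Then $(p,\chi_0)=0$, and for every tangent $Z\in H^1$,
$$\ell_t(Z,\Psi)-(Z,\partial_t\Psi)=(p,\operatorname{div}Z). \tag{19}$$

**Lemma 6.** *For almost every $t$, we have $p\in H^1$, and there is a field $F$ with $|F|\le C\langle\Psi\rangle$ such that*
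$$(\nabla p-F,\nabla q)=0\qquad(q\in H^1). \tag{20}$$
*In particular, $\|p\|_1\le C\|\Psi\|_1$.*

*Proof.* Let $q\in H^2$ with $\partial_\nu q=0$. Let $\psi$ be the velocity part of $\Psi$, and let $b$ be the velocity part of $K\Psi$ minus $S\psi$. By $\operatorname{div}\psi=0$ and (5),
$$\int\partial_i\partial_jq\,\partial_i\psi_j=\int_{\partial\mathcal O}\nu\cdot(\nabla q\cdot\nabla\psi)=-\int_{\partial\mathcal O}S\psi\cdot\nabla q.$$
Hence
$$a_t(\nabla q,\Psi)=\int_{\partial\mathcal O}b\cdot\nabla q=\int_{\mathcal O}\partial_i(\nu_ib_j-b_i\nu_j)\,\partial_jq.$$
The last equality uses the divergence theorem, antisymmetry in $i,j$, and $\partial_\nu q=0$.

So (18) gives $(p,\Delta q)=-(F,\nabla q)$, with $|F|\le C\langle\Psi\rangle$. The variational solution of (20) satisfies the same identity. Since $\Delta q$ ranges over all $L^2$ functions of mean zero, that solution differs from $p$ by a constant. Finally, $\|p\|\le C\|\Psi\|_1$ by (18). ∎

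It now follows from (19) that
$$|\partial_t\Psi+\Delta\Psi|\le|\nabla p|+C\langle\Psi\rangle\ \text{ in }\mathcal O,\qquad \Psi\cdot\nu=0,\quad[\partial_\nu\Psi+K\Psi]_{\tan}=0\ \text{ on }\partial\mathcal O. \tag{21}$$

### 4.2. A weight with zero normal derivative

There are a smooth $\eta\ge0$ on $\overline{\mathcal O}$ and a compact set $\omega_0\subset\omega$ such that
$$\partial_\nu\eta=0\ \text{ on }\partial\mathcal O,\qquad|\nabla\eta|\ge1\ \text{ outside }\omega_0.$$
To construct $\eta$, take a Morse function on $\partial\mathcal O$. By (3), a diffeomorphism of $\partial\mathcal O$ moves its finitely many critical points into $\omega$. Extend it constantly along normals and add $d^2$. This creates no further critical point in a collar.

Next extend it to $\mathcal O$, and perturb it away from the boundary so that the interior critical points are finite in number. Move these into $\omega$ by a compactly supported diffeomorphism of $\mathcal O$. Let $\omega_0\subset\omega$ be a compact relative neighbourhood of all critical points. Finally, multiply by a large constant and add a constant.

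For parameters $\tau\ge\lambda\ge1$, put
$$\Theta=\tau(e^{\lambda\eta}-2e^{\lambda\max\eta}),\qquad \mu=\tau\lambda e^{\lambda\eta}\ge\lambda^2,$$
$$\mathcal I(\psi)=\int_{\mathcal O}e^{2\Theta}(\mu|\nabla\psi|^2+\mu^3|\psi|^2),\qquad \mathcal I_0(\psi)=\int_{\omega_0}e^{2\Theta}\mu^3|\psi|^2.$$
Then
$$\nabla\Theta=\mu\nabla\eta,\qquad\nabla\mu=\lambda\mu\nabla\eta,\qquad\nabla^2\Theta=\mu(\lambda\nabla\eta\otimes\nabla\eta+\nabla^2\eta).$$

**Lemma 7.** *For all large $\lambda$, the following hold with $C$ independent of the parameters. In (a) and (b), $\psi$ is scalar and satisfies the homogeneous Dirichlet or Neumann condition.*

*(a) For $\psi\in H^2$,*
$$\lambda\mathcal I(\psi)\le C\|e^\Theta\Delta\psi\|^2+C\lambda\mathcal I_0(\psi).$$

*(b) Let $h\le1$ and $\tau(t)=\varsigma(t^{-2}+(h-t)^{-2})$, where $\varsigma$ is large depending only on $\lambda$. For $\psi\in X(0,h)$,*
$$\lambda\int_0^h\mathcal I(\psi)\le C\int_0^h\big(\|e^\Theta(\partial_t+\Delta)\psi\|^2+\lambda\mathcal I_0(\psi)\big).$$

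*(c) If $p\in H^1$ and $F\in L^2$ satisfy (20), then*
$$\int e^{2\Theta}|\nabla p|^2\le C\int e^{2\Theta}\mu|F|^2+C\int_{\omega_0}e^{2\Theta}\mu^2p^2.$$

*Proof.* (a) Since $\partial_\nu\Theta=0$, the function $w=e^\Theta\psi$ satisfies the same boundary condition as $\psi$. Also $\mathcal I(\psi)$ is comparable to $\int(\mu|\nabla w|^2+\mu^3w^2)$. Write $e^\Theta\Delta\psi=P_+w+P_-w$, where
$$P_+w=\Delta w+|\nabla\Theta|^2w,\qquad P_-w=-2\nabla\Theta\cdot\nabla w-(\Delta\Theta)w.$$
Integration by parts gives
$$(P_+w,P_-w)=\int\Big(2\nabla^2\Theta(\nabla w,\nabla w)+2\nabla^2\Theta(\nabla\Theta,\nabla\Theta)w^2+w\nabla\Delta\Theta\cdot\nabla w\Big).$$
Every boundary term contains either $\partial_\nu\Theta$ or $\partial_\nu w\,P_-w$, and both vanish. In the Dirichlet case, $P_-w=0$ on the boundary because $\nabla\Theta$ is tangent.

Since $|\nabla\Delta\Theta|\le C\mu^2$, it follows that
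$$2\lambda\int\mu^3w^2\le(P_+w,P_-w)+C\mathcal I(\psi)+2\lambda\mathcal I_0(\psi).$$
Integrating $(P_+w,\mu w)$ by parts gives
$$\mathcal I(\psi)\le C\int\mu^3w^2+C\lambda^{-2}\|P_+w\|^2.$$
For large $\lambda$, these two inequalities imply
$$c\lambda\mathcal I(\psi)\le\|P_+w\|^2+2(P_+w,P_-w)+C\lambda\mathcal I_0(\psi). \tag{22}$$
The first two terms on the right add up to at most $\|e^\Theta\Delta\psi\|^2$. This proves (a).

(b) The same two terms add up to at most
$$\|e^\Theta(\partial_t+\Delta)\psi+\Theta_tw\|^2-2(P_+w,\partial_tw).$$
The weight vanishes at $t=0$ and $t=h$, so the last term has time integral $\iint(\partial_t|\nabla\Theta|^2)w^2$. Since $|\tau'|\le2\varsigma^{-1/2}\tau^{3/2}$, for large $\varsigma$ we have
$$\Theta_t^2+\big|\partial_t|\nabla\Theta|^2\big|\le\mu^3.$$
The extra terms are therefore absorbed by the time integral of the left side of (22).

(c) For a constant $N>0$, let $q\in H^1$ solve
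$$(\nabla q,\nabla\zeta)+N(\mu^2q,\zeta)=(F,\nabla\zeta)\qquad(\zeta\in H^1).$$
Take $\zeta=\mu e^{2\Theta}q$ and use $|\nabla(\mu e^{2\Theta})|\le C\mu^2e^{2\Theta}$. For a fixed large $N$, this gives
$$\mathcal I(q)\le C\int e^{2\Theta}\mu|F|^2.$$

The function $r=p-q$ solves $-\Delta r=N\mu^2q$ with $\partial_\nu r=0$. Apply (a) to $\mu^{-1/2}r$, which also satisfies the Neumann condition. We have
$$|\Delta(\mu^{-1/2}r)|^2\le C(\mu^3q^2+|\nabla r|^2+\mu^2r^2),$$
and $\mathcal I(\mu^{-1/2}r)$ is comparable to $\int e^{2\Theta}(|\nabla r|^2+\mu^2r^2)$. For large $\lambda$, absorption yields
$$\int e^{2\Theta}|\nabla r|^2\le C\mathcal I(q)+C\int_{\omega_0}e^{2\Theta}\mu^2r^2.$$
Substituting $r=p-q$ proves (c). ∎

**Proposition 8.** *Every adjoint solution on $[t_0,t_0+h]\subset I$, with $h\le1$, satisfies*
$$\|\Psi(t_0)\|\le e^{C/h^2}\|(\Psi,p)\|_{L^2((t_0,t_0+h)\times\omega_0)}.$$

*Proof.* Take $t_0=0$ and put $\tilde\Psi=e^{-dK}\Psi$. On the boundary, $\tilde\Psi=\Psi$, $\partial_\nu\tilde\Psi=\partial_\nu\Psi+K\Psi$ and $\partial_\nu\nu=0$. By (21), the scalar $\tilde\Psi\cdot\nu$ satisfies the Dirichlet condition, and each component of $\tilde\Psi-(\tilde\Psi\cdot\nu)\nu$ satisfies the Neumann condition.

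These scalars are linear combinations of the components of $\Psi$ with smooth coefficients, and conversely. Apply Lemma 7(b) to each of them. Then use (21), Lemma 6 and Lemma 7(c):
$$\lambda\int_0^h\mathcal I(\Psi)\le C\iint e^{2\Theta}\mu\langle\Psi\rangle^2+C\lambda\int_0^h\!\!\int_{\omega_0}e^{2\Theta}\mu^3(|\Psi|^2+p^2).$$
Moreover,
$$\int e^{2\Theta}\mu|\nabla\bar Y|^2|\Psi|^2\le\|\nabla\bar Y\|_{L^3}^2\|\mu^{1/2}e^\Theta\Psi\|_{L^6}^2\le C\mathcal I(\Psi).$$
So the first term on the right is at most $C\int\mathcal I(\Psi)$. Fix $\lambda$ large enough to absorb it, and then fix $\varsigma$.

The weight $e^{2\Theta}\mu^3$ is bounded above uniformly in $h$, and it is at least $e^{-C/h^2}$ on $(h/3,2h/3)$. The bound $\|\Psi(0)\|\le C\|\Psi(t)\|$ from (F3) finishes the proof. ∎

## 5. Exact controllability

### 5.1. One linear step

The linearized controlled system is
$$(\partial_tZ,\Psi)+\ell_t(Z,\Psi)=(f,\Psi)\quad(\Psi\in V),\qquad Z-G\sigma\in V. \tag{23}$$

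**Lemma 9.** *There are $\kappa_0>0$ and a compact set $\omega_1\subset\omega$ with the following property. Let $[t_0,t_0+5h]\subset I$, $h\le1$, $0<\kappa<\min(h,\kappa_0)$ and $Z_0\in V$. Then there is a smooth admissible control, compactly supported in $(t_0,t_0+3h)\times\omega_1$, such that the solution of (23) starting from $Z_0$ satisfies*
$$\|Z(t_0+5h)\|_1\le\kappa^{1/2}e^{C/h^2}\|Z_0\|,\qquad \|(f,\sigma)\|_{C^j}\le C_j\kappa^{-j-2}e^{C/h^2}\|Z_0\|\quad(j\ge0).$$

*Proof.* Take $t_0=0$. For an adjoint solution on $[0,4h]$, put $\Pi=(\Psi,-p)$, extended by zero outside $\mathcal O$. By (19) and (23),
$$(Z(4h),\Psi(4h))=(Z_0,\Psi(0))+\iint(f,\sigma)\cdot\Pi. \tag{24}$$
By Proposition 8 on $(h,2h)$, (F3) and the Riesz theorem, there is $g\in L^2((h,2h)\times\omega_0)$ such that
$$\|g\|_{L^2}\le e^{C/h^2}\|Z_0\|,\qquad (Z_0,\Psi(0))=-\iint g\cdot\Pi$$
for every adjoint solution.

Extend $g$ by zero and mollify it in $\mathbb R^{1+n}$ at scale $\kappa$. Write the result as $g_\kappa=(f,\tilde\sigma)$, and put $\sigma=\tilde\sigma-\chi_0\int_{\mathcal O}\tilde\sigma$. The $C^j$ bounds hold because $(n+1)/2\le2$. The support property holds with $\kappa_0=\frac12\operatorname{dist}(\omega_0,\overline\Omega)$. Since $(p,\chi_0)=0$, (24) becomes
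$$(Z(4h),\Psi(4h))=\iint(g_\kappa-g)\cdot\Pi. \tag{25}$$

For any space-time shift $e$ with $|e|\le\kappa$, we have
$$\|\Pi(\cdot+e)-\Pi\|_{L^2((h,2h)\times\mathbb R^n)}\le C\kappa^{1/2}\|\Psi\|_{X(0,3h)}. \tag{26}$$
For spatial shifts, this follows from $\|\Pi\|_1\le C\|\Psi\|_1$. The boundary strip of width $\kappa$ contributes $O(\kappa^{1/2})$, by the trace inequality. For time shifts, (18) and Lemma 3 give
$$\|\Pi(t')-\Pi(t)\|\le C\|\Psi(t')-\Psi(t)\|_1+C|t'-t|^{1/2}\|\Psi(t)\|_1.$$
The first term is handled by interpolation between $H^1L^2$ and $L^2H^2$. This proves (26).

By (F3), $\|\Psi\|_{X(0,3h)}\le Ch^{-1/2}\|\Psi(4h)\|$. Choose $\Psi(4h)=Z(4h)$ in (25) and move the mollifier onto $\Pi$. Then (26) gives
$$\|Z(4h)\|\le C(\kappa/h)^{1/2}\|g\|_{L^2}.$$
Finally, $\|Z(5h)\|_1\le Ch^{-1/2}\|Z(4h)\|$ by (F3). ∎

### 5.2. The iteration

**Proposition 10.** *Fix $t_3\in(t_1,t_2)$. There is $\delta_*>0$ with the following property. Let $t_0\in[t_1,t_3]$, and suppose that $Y_0-\bar Y(t_0)\in V$ has $H^1$ norm at most $\delta_*$. Then there are $t_*<t_2$ and a solution $Y\in X(t_0,t_*)$ of (4) with*
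$$Y(t_0)=Y_0,\qquad Y(t_*)=\bar Y(t_*).$$
*Its control differs from $(\bar f,\bar\sigma)$ by a smooth function on $[0,T]\times\overline{\mathcal O}$ supported in $[t_0,t_*]\times\omega_1$.*

*Proof.* For $k\ge k_0$, set
$$h_k=k^{-2},\qquad\kappa_k=e^{-k^5},\qquad\delta_k=e^{-k^6/20},\qquad T_{k_0}=t_0,\qquad T_{k+1}=T_k+5h_k.$$
We take $k_0$ large, independently of $t_0$, and put $\delta_*=\delta_{k_0}$. In particular, $t_*=\lim T_k<t_2$.

Suppose that $Y(T_k)-\bar Y(T_k)\in V$ has $H^1$ norm at most $\delta_k$. Apply Lemma 9 to this datum with $h_k,\kappa_k$, obtaining $(f_k,\sigma_k)$ and $Z$. For large $k$, that lemma and (F3) give
$$\|(f_k,\sigma_k)\|_{C^j}\le C_je^{(j+3)k^5}\delta_k,\qquad\|Z\|_X\le Ce^{4k^5}\delta_k,\qquad\|Z(T_{k+1})\|_1\le e^{Ck^4-k^5/2}\delta_k.$$

Add $(f_k,\sigma_k)$ to $(\bar f,\bar\sigma)$ and seek $Y=\bar Y+Z+R$. The remainder $R$ must solve (23) with zero datum, zero divergence and force $-(Z+R)\cdot\nabla(Z+R)$. Since $\|Z\|_X$ is small, (F3), (7) and contraction give a solution with $\|R\|_X\le C\|Z\|_X^2$. Hence, for $k_0$ large,
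$$\|(Y-\bar Y)(T_{k+1})\|_1\le\big(e^{Ck^4-k^5/2}+Ce^{8k^5}\delta_k\big)\delta_k\le e^{-k^5/3}\delta_k\le\delta_{k+1}.$$
This closes the induction.

The norms $\|Y-\bar Y\|_{X(T_k,T_{k+1})}$ are summable, so $Y\in X(t_0,t_*)$ and $Y(t_*)=\bar Y(t_*)$. For every $j$, $\|(f_k,\sigma_k)\|_{C^j}\to0$. So the sum of the perturbations is smooth across $t_*$. ∎

### 5.3. Proof of Theorem 1

Choose a smooth $\alpha(t)$ with $\alpha(0)=1$ and $\alpha=0$ for $t\ge t_1/2$. On $[0,t_1]$, take a Leray solution from $Y_*$ with
$$f=\bar f,\qquad\sigma=\bar\sigma+\alpha(t)\big(\operatorname{div}Y_*-\bar\sigma(0)\big).$$

Fix $t_3\in(t_1,t_2)$ and $\delta>0$. Apply Proposition 5 at time $t_1$ with $Y^+=\bar Y(t_1)$. Since $\bar Y$ is continuous on $I$, we reach a time $t'\le(t_1+t_3)/2$ at which $\|Y(t')-\bar Y(t')\|\le2\delta$.

Continue with a Leray solution for the control $(\bar f,\bar\sigma)$. By (9) with $Z=\bar Y$, there is $t_0\in(t',t_3)$ with $\|Y(t_0)-\bar Y(t_0)\|_1\le C\delta$, where $C$ is independent of $\delta$.

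Choose $\delta$ so that $C\delta\le\delta_*$. Proposition 10 brings $Y$ to $\bar Y(t_*)$. From then on, take $Y=\bar Y$ with its own control. The energy inequality for $\bar Y$ holds from $t_*$, because $\bar Y\in X(I)$ and $t_*<t_2$.

The concatenation is a Leray solution. Its control is a smooth perturbation of $(\bar f,\bar\sigma)$ supported in $\omega$, and so is admissible. ∎

## 6. Initial data on $\Omega$

Let $L_c^2(\Omega)$ be the space of divergence-free $L^2$ fields with $u\cdot\nu=0$ on $\Gamma\setminus\Gamma_c$. The normal trace is only a distribution, so, as in [4], we interpret this condition by density. We take the $L^2$ closure of the $H^1$ fields with these properties. No larger class of data is possible: by weak continuity, every solution in $C_wL^2\cap L^2H^1$ takes all its values in this closure.

If $u_0\cdot\nu=0$ on all of $\Gamma$, extension by zero gives a datum $Y_*$ as in Theorem 1. In general, no such datum need exist. In the plane, near an endpoint of a flat arc of $\Gamma_c$, the set $\mathcal O\setminus\overline\Omega$ is a cusp $\{x_1>0,\ 0<x_2<k(x_1)\}$, where $k$ vanishes to infinite order at $0$. Suppose $u_0\cdot\nu=1$ there. A tangent extension with bounded divergence must carry a flux of size at least $cx_1$ through a section of width $k(x_1)$. Its energy is then at least $c\int x_1^2/k(x_1)\,dx_1=\infty$.

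No controlled trajectory in the sense of Section 1 starts from such a datum. The conclusion nevertheless holds for weak solutions on $\Omega$.

**Corollary 11.** *Let $(u_0,\theta_0)\in L_c^2(\Omega)\times L^2(\Omega)$, and let $(\bar u,\bar\theta)$ be a controlled trajectory on $[0,T]$. Then (1)–(2) has a weak solution in $C_w([0,T];L^2_c\times L^2)\cap L^2(0,T;H^1)$ with datum $(u_0,\theta_0)$ and*
$$(u,\theta)(T)=(\bar u,\bar\theta)(T).$$
*If the datum has an extension as in Theorem 1, the solution is a controlled trajectory on $[0,T]$. Otherwise it is one on $[t_0,T]$, with $t_0>0$ arbitrarily small.*

*Proof.* The first case is Theorem 1. In the second, choose a small $t_0$ from which the target satisfies the energy inequality. It suffices to reach at $t_0$ a velocity tangent to all of $\Gamma$, since we can then extend by zero and apply Theorem 1. We use the spaces and forms of Section 2 on $\Omega$.

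Approximate $u_0$ by $H^1$ fields $u_j$ as in the definition of $L_c^2$. The fields $g_j=u_j-\mathbb Pu_j$ are divergence-free gradients in $H^1$, with zero normal trace on $\Gamma\setminus\Gamma_c$. Interpolate linearly between $g(t_0)=0$ and the values $g(s_j)=g_j$, where $s_j\downarrow0$. If $s_j$ decreases fast enough, then
$$g\in C([0,t_0];L^2)\cap L^4(0,t_0;H^1),\qquad g(0)=u_0-\mathbb Pu_0.$$

Since $\partial_tg$ is a gradient, $y+g$ is a weak solution of (1)–(2) provided that
$$\tfrac d{dt}(y,\Psi)+\mathcal N_t(y+g,\Psi)=0\quad(\Psi\in V),\qquad y(0)=\mathbb P(u_0,\theta_0).$$
By (6) and $(y\cdot\nabla y,y)=0$, the Galerkin approximations of this equation satisfy
$$\tfrac d{dt}\|y\|^2+\tfrac12\|y\|_1^2\le C(1+\|g\|_1^4)(1+\|y\|^2).$$
The usual compactness argument gives a solution $y\in C_w(H)\cap L^2(V)$. At time $t_0$, the state $y+g=y$ is tangent to $\Gamma$. ∎
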